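\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\pH}{p_{\cH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp thresholds for Ramsey properties: a short proof]{A short proof of the sharp threshold theorem for Ramsey properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

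\begin{abstract}
Friedgut, Kuperwasser, Samotij, and Schacht found five conditions on a sequence of uniform hypergraphs under which non-$r$-colourability of a random induced subhypergraph has a sharp threshold. Their theorem yields sharp thresholds, in any number of colours, for Ramsey's theorem for cliques and cycles and for the theorems of van der Waerden and Schur. We give a short proof of it, with the same hypotheses and the same conclusion. The main idea is to build containers for the colourings of the sprinkled set rather than those of the original random set. One application of the basic container theorem then suffices, and no sparse version of the rainbow star-constellation property is needed.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Ramsey, van der Waerden, and Schur have a common form: however a large ground set $V$ is split into $r$ colour classes, some class contains a prescribed configuration. One may ask how far $V$ can be thinned at random before this stops being true. Let $V_p$ be the random set that includes each element of $V$ with probability $p$, independently of the others. For all three theorems, the order of magnitude of the critical density is known from the work of R\"odl and Ruci\'nski~\cite{RR95}, Graham, R\"odl, and Ruci\'nski~\cite{GRR96}, and Friedgut, R\"odl, and Schacht~\cite{FRS10}.

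A finer question is whether the threshold is \emph{sharp}, that is, whether the probability of the Ramsey property climbs from $o(1)$ to $1-o(1)$ while $p$ changes by a factor of $1+o(1)$. The standard tool for such questions is the criterion of Friedgut and Bourgain~\cite{Fri99}: if a threshold is not sharp, then adding a suitable set of bounded size, called a booster, raises the probability of the property by a constant. Friedgut and Krivelevich~\cite{FK00} settled the Ramsey problem for trees, and Friedgut, R\"odl, Ruci\'nski, and Tetali~\cite{FRRT06} did so for the triangle in two colours. Friedgut, H\`an, Person, and Schacht~\cite{FHPS16} brought hypergraph containers~\cite{BMS15,ST15} to the subject and treated van der Waerden's theorem. Their method was carried over to strictly $2$-balanced, nearly bipartite graphs by Schacht and Schulenburg~\cite{SS18} and to Schur's theorem by Schulenburg~\cite{Sch16}. These three results also concern two colours.

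Friedgut, Kuperwasser, Samotij, and Schacht~\cite{FKSS} then proved a general theorem on colourings of random induced subhypergraphs, stated below as Theorem~\ref{thm:main}. By checking its assumptions, they obtained sharp thresholds in any number of colours for a class of graphs containing all cliques and cycles, for arithmetic progressions in $\mathbb{Z}_N$, and for Schur triples in $\mathbb{Z}_N$ with $N$ prime. To our knowledge, theirs has been the only proof of the general theorem. (A recent second moment argument of Lee, Lee, and Seo~\cite{LLS} gives sharp thresholds for a different property, namely that every colouring makes a fixed positive proportion of the copies monochromatic.)

In this paper, we give a short proof of Theorem~\ref{thm:main} in its full generality. The verification of its assumptions in the applications is a separate matter, for which we refer to~\cite[Section~7]{FKSS}.

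\subsection{Comparison with the original proof}

Both proofs show that adding a booster to $Z \sim V_p$ is no more effective than adding an independent `sprinkled' set $W \sim V_{\eps p}$. In~\cite{FKSS}, this takes two long steps. The first (Section~5 there) constructs containers for the proper colourings of $Z$. The auxiliary hypergraph lives on the random set $Z$, so its degrees and codegrees have to be controlled by second moment estimates and a cleaning procedure. This step produces partial colourings of the sparse set $Z$, whereas the relevant assumption, the rainbow star-constellation property, concerns dense colourings of $V$. The second step (Section~6 there) therefore transfers that assumption to $Z$, using containers for almost independent sets and further moment estimates.

Our proof contains neither step. We replace the edges that join the booster to $Z$ by independent random edges, and we use these to construct containers for the colourings of $W$. The set $Z$ can then be arbitrary, and the degree conditions take a few lines to check. Moreover, the containers describe dense colourings of $V$, so the star-constellation property applies as it stands. We use no lemma of~\cite{FKSS}. The results we quote are Bourgain's theorem, the basic container theorem, and the inequalities of Janson and Harris, all of which the original proof needs too.

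Several ingredients are borrowed. Comparing boosters with sprinkling is the usual way of applying the criterion, see~\cite{Fri05}, and combining this with containers goes back to~\cite{FHPS16}. From~\cite{FKSS} we take the use of choosability to find a forced vertex in a booster, the first moment analysis of the edges that meet a booster, the passage from a container to the partial colouring it determines, and the use of constellations as obstructions. Our final union bound, over fingerprints lying inside the random set, is of the kind used by Nenadov and Steger~\cite{NS16}.

\subsection{Organisation}

Section~\ref{sec:main} states the theorem. Section~\ref{sec:outline} describes the strategy and formulates two key lemmas. Section~\ref{sec:tools} lists the external tools and deduces the theorem. The two lemmas are proved in Sections~\ref{sec:active} and~\ref{sec:containers}.

\section{The main result}
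\label{sec:main}

Throughout, $s \ge 3$ and $r \ge 2$ are fixed integers and $\cH$ is a sequence of nonempty $s$-uniform hypergraphs, to which all asymptotic notation refers. We write $V$ for the vertex set of $\cH$, $N$ for its size, and $\Delta_t$ for the largest number of edges containing a given set of $t$ vertices. We also set
\[
  \pH \coloneqq \big(N/e(\cH)\big)^{1/(s-1)}.
\]

All colourings take values in $[r] = \{1,\dotsc,r\}$. A \emph{partial colouring} $\chi$ is a colouring of some set $\dom\chi \subseteq V$. A set is \emph{monochromatic} under $\chi$ if it lies in $\dom\chi$ and $\chi$ is constant on it, and $\chi$ is \emph{proper} if no edge is monochromatic. We call $X \subseteq V$ \emph{colourable} if it has a proper colouring, that is, if $\cH[X]$ is $r$-colourable. We call $X$ \emph{choosable} if, whenever each of its vertices is given a list of two colours from $[r]$, it has a proper colouring from these lists.

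\begin{dfn}
  A \emph{petal} of a vertex $v$ is a set $A \setminus \{v\}$ with $v \in A \in \cH$. A \emph{star} consists of a vertex, its \emph{centre}, and $r-1$ pairwise disjoint petals of that vertex. A \emph{constellation} consists of an edge, its \emph{base}, and $s$ vertex-disjoint stars, one centred at each vertex of the base. Under a partial colouring, a star is \emph{$i$-rainbow} if it has a monochromatic petal of each colour in $[r] \setminus \{i\}$, and a constellation is \emph{$i$-rainbow} if all its stars are. \emph{Rainbow} means $i$-rainbow for some $i \in [r]$.
\end{dfn}

These are the assumptions of~\cite{FKSS}, with the quantifiers written out.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \emph{Symmetry.} The automorphism group of $\cH$ is transitive on $V$.
\item\label{A2} \emph{Non-clusteredness.} We have $\Delta_1 = O(e(\cH)/N)$, and $\Delta_t = o\big(\pH^{t-1} e(\cH)/N\big)$ for $2 \le t \le s-1$.
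\item\label{A3} \emph{Weak threshold.} The probability that $V_p$ is colourable tends to one if $p/\pH \to 0$ and to zero if $p/\pH \to \infty$.
\item\label{A4} \emph{Choosability.} For each fixed $K$, with probability $1-o(1)$, all subsets of $V_{\pH}$ of size at most $K$ are choosable.
\item\label{A5} \emph{The rainbow star-constellation property.} For each $\beta > 0$, there is a $\gamma > 0$ such that, for large $N$, every partial colouring with at least $\beta e(\cH)^{r-1}/N^{r-2}$ rainbow stars has at least $\gamma e(\cH)^{s(r-1)+1}/N^{s(r-1)}$ rainbow constellations.
\end{enumerate}

\begin{thm}[{\cite[Theorem~2.1]{FKSS}}]
  \label{thm:main}
  If $\cH$ satisfies \ref{A1}--\ref{A5}, then there is a sequence $\hat p = \Theta(\pH)$ such that, for every fixed $\eps > 0$,
  \[
    \Pr\big(\cH[V_p] \text{ is $r$-colourable}\big) \to
    \begin{cases}
      1 & \text{if } p \le (1-\eps)\hat p, \\
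      0 & \text{if } p \ge (1+\eps)\hat p.
    \end{cases}
  \]
\end{thm}

From now on, we assume \ref{A1}--\ref{A5} and take $N$ to be large. By~\ref{A1}, every vertex has exactly $D \coloneqq s\,e(\cH)/N = s\pH^{1-s}$ petals. Since $\Delta_s = 1$, assumption~\ref{A2} gives
\begin{equation}
  \label{eq:degrees}
  \Delta_t = O\big(\pH^{t-1} D\big) \ \text{ for } 1 \le t \le s,
  \qquad
  \Delta_t = o\big(\pH^{t-1} D\big) \ \text{ for } 2 \le t \le s-1.
\end{equation}
In particular, $1 \le \Delta_{s-1} = o(1/\pH)$ and $D \le N\Delta_2 = o(\pH N D)$, so $\pH \to 0$ and $\pH N \to \infty$.

\section{An outline of the proof}
\label{sec:outline}

\subsection{Boosters and sprinkling}

Bourgain's theorem reduces Theorem~\ref{thm:main} to the following statement. The routine deduction is given in Section~\ref{sec:coarse}.

\begin{prop}
  \label{prop:key}
  Let $K$ be a constant, let $B_0 \subseteq V$ be a choosable set with $1 \le |B_0| \le K$, and let $p, q = \Theta(\pH)$. If $Z \sim V_p$ and $W \sim V_q$ are independent, then
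  \[
    \Pr\big(Z \cup W \text{ is colourable but } Z \cup B_0 \text{ is not}\big) \to 0.
  \]
\end{prop}

We keep this notation in the rest of this section and in Sections~\ref{sec:active} and~\ref{sec:containers}.

\subsection{Flowers}

Typically, a bounded set interacts with $Z$ only through a few disjoint petals that lie in $Z$. We shall treat these petals as an object in their own right, which may or may not lie in $Z$. By a petal of a set $B$ we mean a petal of some vertex of $B$.

\begin{dfn}
  A \emph{$k$-flower} is a sequence $F = (B; T_1, \dotsc, T_k)$, where $B \subseteq V$ and $T_1, \dotsc, T_k$ are petals of $B$. We call $B$ the \emph{core} of $F$ and put $Y(F) \coloneqq T_1 \cup \dotsb \cup T_k$. A partial colouring \emph{forces} $F$ if it has a rainbow star whose centre is in $B$ and whose petals are among $T_1, \dotsc, T_k$. The flower $F$ is \emph{active} for a set $X \subseteq V$ if $T_1, \dotsc, T_k$ are pairwise disjoint and every proper colouring of $X \cup Y(F)$ forces $F$.
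\end{dfn}

To grow a \emph{random $k$-flower} on a nonempty core $B$, we choose, independently for each $i \in [k]$, a uniformly random vertex $v_i \in B$ and then a uniformly random petal $T_i$ of $v_i$. Thus, for every petal $T$ of $B$,
\begin{equation}
  \label{eq:petal-law}
  \frac{1}{|B| D} \le \Pr(T_i = T \mid B) \le \frac{1}{D}.
\end{equation}
Let $\bF_k$ be the random $k$-flower grown on the image of $B_0$ under a uniformly random automorphism of $\cH$, independently of $Z$ and $W$.

The first key lemma says that, at the cost of a constant factor, the petals of $B_0$ that lie in $Z$ may be replaced by random ones.

\begin{lemma}
  \label{lem:active}
  There is a constant $\Gamma$ such that, for every fixed integer $L \ge 1$, the probability in Proposition~\ref{prop:key} is at most
  \[
    \frac{\Gamma}{L} + o(1) + \sum_{k=1}^{L} \Gamma^k \cdot \Pr\big(Z \cup W \text{ is colourable and } \bF_k \text{ is active for } Z\big).
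  \]
\end{lemma}

The second says that no set with many active flowers survives sprinkling.

\begin{lemma}
  \label{lem:sprinkle}
  For all $k \ge 1$ and $\beta > 0$, there is a $c > 0$ such that, for large $N$, every $X \subseteq V$ with $\Pr(\bF_k \text{ is active for } X) \ge \beta$ satisfies
  \[
    \Pr(X \cup W \text{ is colourable}) \le \exp(-cqN).
  \]
\end{lemma}

The idea behind Lemma~\ref{lem:sprinkle} is as follows. Each active flower whose petals lie in $W$ forbids some colour patterns on $W$. Since the core need not lie in $W$, a typical vertex of $W$ belongs to the petals of an unbounded number of such flowers, although it belongs to only boundedly many edges of $\cH[W]$. This slack yields containers for the colourings of $W$ with fingerprints of size $o(qN)$. A container either offers no colour to $\Omega(N)$ vertices or determines a partial colouring of $V$ with many rainbow stars, and hence with many rainbow constellations. With probability $1-\exp(-\Omega(qN))$, the set $W$ includes one of these vertices or one of these constellations.

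\subsection{Finalising the argument}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Fix $k$ and $\beta > 0$. Given $Z$, the events that $Z \cup W$ is colourable and that $\bF_k$ is active for $Z$ are independent. By Lemma~\ref{lem:sprinkle}, the product of their conditional probabilities is at most $\max\{\beta, \exp(-cqN)\}$. Since $qN \to \infty$ and $\beta$ is arbitrary, each term of the sum in Lemma~\ref{lem:active} tends to zero. Since $L$ is arbitrary, the proposition follows.
\end{proof}

\section{Preliminaries and tools}
\label{sec:tools}

\subsection{Coarse thresholds}
\label{sec:coarse}

We use Bourgain's theorem~\cite[Appendix]{Fri99} in the formulation of~\cite{Fri05}, as does~\cite{FKSS}. Let $\cP$ be an increasing family of subsets of a finite set $V$ and let $\mu(p) \coloneqq \Pr(V_p \in \cP)$. A set $B \subseteq V$ is a \emph{$(p,\delta)$-booster} if $\Pr(V_p \cup B \in \cP) \ge \mu(p) + \delta$.

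\begin{thm}[Bourgain]
  \label{thm:Bourgain}
  For all $\alpha, C > 0$, there are $\delta, \eta, p_*, K > 0$ with the following property. If $0 < p \le p_*$, $\alpha \le \mu(p) \le 1-\alpha$, and $p\mu'(p) \le C$, then, with probability at least $\eta$, the set $V_p$ contains a $(p,\delta)$-booster of size at most $K$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\cP$ be the family of non-colourable sets. By~\ref{A3}, the polynomial $\mu$ increases strictly from $0$ to $1$ on $[0,1]$, and $p_a \coloneqq \mu^{-1}(a) = \Theta(\pH)$ for each fixed $a \in (0,1)$. Put $\hat p \coloneqq p_{1/2}$. It is enough to show that $p_{1-\alpha}/p_\alpha \to 1$ for each $\alpha \in (0,1/2)$. Suppose not, and pass to a subsequence on which $p_{1-\alpha} \ge e^{\sigma} p_\alpha$ for some constants $\alpha, \sigma > 0$.

  Take the constants of Theorem~\ref{thm:Bourgain} for $\alpha$ and $C \coloneqq 2/\sigma$, and let $\eps \coloneqq \delta/(2C)$. As $p_\alpha \to 0$, the function $g(x) \coloneqq \mu(e^x p_\alpha)$ is defined on $[0,\sigma+\eps]$. It is increasing and takes values in $[0,1]$, so
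  \[
    \int_0^\sigma \left(g'(x) + \frac{g(x+\eps)-g(x)}{\eps}\right) dx \le 1 + \frac{1}{\eps}\int_\sigma^{\sigma+\eps} g(x)\,dx \le 2.
  \]
  Hence both terms of the integrand are at most $C$ at some $x \in [0,\sigma]$. The density $p \coloneqq e^x p_\alpha = \Theta(\pH)$ then satisfies
  \[
    \alpha \le \mu(p) \le 1-\alpha, \qquad p\mu'(p) \le C, \qquad \mu(p+\eps p) \le \mu(e^\eps p) \le \mu(p) + \delta/2.
  \]

  Choose a constant $\lambda \in (0,1]$ with $\lambda p \le \pH$. When $V_p$ is thinned to $V_{\lambda p}$, any given subset of size at most $K$ survives with probability at least $\lambda^K$. So, by~\ref{A4}, the probability that $V_p$ has a non-choosable subset of size at most $K$ is $\lambda^{-K} \cdot o(1) < \eta$. Theorem~\ref{thm:Bourgain} therefore yields a choosable $(p,\delta)$-booster $B_0$ with $|B_0| \le K$, and $B_0$ is nonempty as $\delta > 0$. By Proposition~\ref{prop:key} with $q \coloneqq \eps p$,
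  \[
    \mu(p) + \delta \le \Pr(Z \cup B_0 \in \cP) \le \Pr(Z \cup W \in \cP) + o(1) \le \mu(p+\eps p) + o(1),
  \]
  a contradiction.
\end{proof}

\subsection{Containers}

The container theorem is due to Balogh, Morris, and Samotij~\cite{BMS15} and to Saxton and Thomason~\cite{ST15}. We quote it in the form given by Nenadov and Pham~\cite[Theorem~1.1]{NP25}.

\begin{thm}
  \label{thm:containers}
  For every integer $m \ge 1$ and all $\kappa, \eps > 0$, there is a $\Lambda$ with the following property. Let $\cG$ be an $m$-uniform hypergraph on $n$ vertices, let $\tau \in (0,1]$, and let $\omega$ be a random edge of $\cG$, with any distribution, such that
  \[
    \Pr(U \subseteq \omega) \le \kappa\tau^{|U|-1}/n \qquad \text{for all nonempty } U \subseteq V(\cG).
  \]
  Then one can assign to each $S \subseteq V(\cG)$ a set $f(S) \subseteq V(\cG)$ with $\Pr(\omega \subseteq f(S)) < \eps$ in such a way that every independent set $I$ of $\cG$ satisfies $S \subseteq I \subseteq S \cup f(S)$ for some $S$ with $|S| \le \Lambda\tau n$.
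\end{thm}

\subsection{The inequalities of Harris and Janson}

Harris's inequality~\cite{Har60} says that $\Pr(\cE \cap \cE') \le \Pr(\cE)\Pr(\cE')$ whenever $\cE$ is an increasing and $\cE'$ a decreasing event determined by $V_q$. We also need the following bound.

\begin{thm}[Janson~\cite{Jan90}]
  \label{thm:Janson}
  Let $Q_1, \dotsc, Q_M$ be $\ell$-element subsets of $V$, possibly with repetitions, where $\ell \ge 1$. Let $\bar\Delta \coloneqq \sum q^{|Q_i \cup Q_j|}$, the sum being over all $(i,j) \in [M]^2$ with $Q_i \cap Q_j \neq \emptyset$. The probability that $V_q$ contains none of the $Q_i$ is at most $\exp\big(-(Mq^\ell)^2/(2\bar\Delta)\big)$.
\end{thm}

\section{Active flowers}
\label{sec:active}

In this section, we prove Lemma~\ref{lem:active}, using only first moment estimates.

\begin{proof}[Proof of Lemma~\ref{lem:active}]
  Let $\Gamma$ be a constant with $KDp^{s-1} \le \Gamma$. Fix an image $B$ of $B_0$ under an automorphism of $\cH$. This set is choosable, and replacing $B_0$ by $B$ does not change the probability that we wish to bound. Call $Z$ \emph{typical} if
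  \begin{enumerate}[label=(T\arabic*)]
  \item\label{T1} no edge $A$ with $2 \le |A \cap B| \le s-1$ satisfies $A \setminus B \subseteq Z$;
  \item\label{T2} any two distinct petals of $B$ that lie in $Z$ are disjoint;
  \item\label{T3} at most $L$ petals of $B$ lie in $Z$.
  \end{enumerate}
  (A set that is a petal of several vertices of $B$ counts once.) By~\eqref{eq:degrees}, the probabilities that \ref{T1} and \ref{T2} fail are at most
  \[
    \sum_{t=2}^{s-1} K^t \Delta_t\, p^{s-t} = o(1)
    \qquad\text{and}\qquad
    \sum_{t=1}^{s-2} KD \binom{s-1}{t} K\Delta_{t+1}\, p^{2(s-1)-t} = o(1),
  \]
  respectively; in the second sum, $t$ is the size of the intersection of the two petals. By Markov's inequality, \ref{T3} fails with probability at most $KDp^{s-1}/L \le \Gamma/L$.

  Suppose that $Z$ is typical and that $Z \cup W$ is colourable but $Z \cup B$ is not. Let $T_1, \dotsc, T_k$ be all the petals of $B$ that lie in $Z$. We claim that $F = (B; T_1, \dotsc, T_k)$ is active for $Z$. If not, then, by~\ref{T2}, some proper colouring $\psi$ of $Z$ does not force $F$. For each $v \in B$, there are then two colours in which $v$ has no monochromatic petal under $\psi$. Colour $B$ properly from these lists and colour $Z \setminus B$ by $\psi$. No edge that lies in $B$, misses $B$, or meets $B$ in one vertex is monochromatic. By~\ref{T1}, there are no other edges in $Z \cup B$, so this set is colourable, a contradiction. Note that $k \le L$ by~\ref{T3}, and that $k \ge 1$ because $Z$ has a proper colouring, which must force $F$.

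  Write $\cE(F)$ for the event that $Z \cup W$ is colourable and $F$ is active for $Z$. We have shown that the probability in Proposition~\ref{prop:key} is at most
  \begin{equation}
    \label{eq:sum-flowers}
    \frac{\Gamma}{L} + o(1) + \sum_{k=1}^L \sum_F p^{k(s-1)} \cdot \Pr\big(\cE(F) \mid Y(F) \subseteq Z\big),
  \end{equation}
  where $F$ runs over the $k$-flowers with core $B$ and pairwise disjoint petals. Conditioning on $Y(F) \subseteq Z$ amounts to replacing $Z$ by $Z \cup Y(F)$. This has no effect on whether $F$ is active, and it can only destroy colourability. Hence the conditional probability in~\eqref{eq:sum-flowers} is at most $\Pr(\cE(F))$. Moreover, by~\eqref{eq:petal-law},
  \[
    p^{k(s-1)} \le \Gamma^k (KD)^{-k} \le \Gamma^k \cdot \Pr(\bF_k = F \mid \bF_k \text{ has core } B).
  \]
  Substituting both bounds into~\eqref{eq:sum-flowers} and averaging over $B$ completes the proof.
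\end{proof}

\section{Containers for colourings of the sprinkled set}
\label{sec:containers}

In this section, we prove Lemma~\ref{lem:sprinkle}. We need one estimate on random flowers, which supplies the hypotheses of both the container theorem and Janson's inequality.

\subsection{The distribution of a random flower}

\begin{lemma}
  \label{lem:spread}
  Fix $k \ge 1$. Let $B$ be either the image of $B_0$ under a uniformly random automorphism or a uniformly random edge of $\cH$, and let $Y$ be the union of the petals of a random $k$-flower grown on $B$. There is a positive $\tau = o(\pH)$ such that, uniformly over nonempty $U \subseteq V$:
  \begin{enumerate}[label=(\alph*)]
  \item\label{spread-a} $\Pr(U \subseteq Y) = O\big(\tau^{|U|-1}/N\big)$;
  \item\label{spread-b} if $B$ is a uniformly random edge, then $\Pr(U \subseteq B \cup Y) = O\big(\pH^{|U|-1}/N\big)$.
  \end{enumerate}
\end{lemma}

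\begin{proof}
  Let $A$ be a uniformly random edge and let $T$ be a uniformly random petal of a fixed vertex. By~\eqref{eq:degrees}, every set $U'$ of $t$ vertices satisfies
  \begin{align}
    \Pr(U' \subseteq A) &\le \Delta_t/e(\cH) = O\big(\pH^{t-1}/N\big) && \text{if } 1 \le t \le s, \label{eq:in-edge} \\
    \Pr(U' \subseteq T) &\le \Delta_{t+1}/D = O\big(\pH^{t}\big) && \text{if } 1 \le t \le s-1. \label{eq:in-petal}
  \end{align}
  Moreover, $O$ may be replaced by $o$ in~\eqref{eq:in-edge} if $2 \le t \le s-1$ and, since $s \ge 3$, in~\eqref{eq:in-petal} if $t = 1$.

  We may assume that $|U| \le (k+1)s$. If $U \subseteq Y$, then $U_i \subseteq T_i$ for all $i$, for one of the $O(1)$ partitions of $U$ into sets $U_1, \dotsc, U_k$ of size at most $s-1$, some of which may be empty. Fix such a partition and suppose, by symmetry, that $U_1$ is a largest part. For both choices of $B$, the vertex $v_1$ is uniform in $V$, so $T_1 \cup \{v_1\}$ is a uniformly random edge. Apply~\eqref{eq:in-edge} to $U_1$. Then condition on $B$, $v_1, \dotsc, v_k$, and $T_1$, which leaves the other petals independent, and apply~\eqref{eq:in-petal} to the other nonempty parts. The product of these bounds is $O(\pH^{|U|-1}/N)$.

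  If $|U| \ge 2$, then either $2 \le |U_1| \le s-1$ or some other part is a singleton, so one of the factors improves from $O$ to $o$. Thus there is a positive $\theta = o(1)$ such that $\Pr(U \subseteq Y) \le \theta\pH^{|U|-1}/N$ whenever $|U| \ge 2$. This gives~\ref{spread-a} with $\tau \coloneqq \theta^{1/((k+1)s)}\pH$.

  For~\ref{spread-b}, allow an additional part $U_0 \subseteq B$. The case $U_0 = \emptyset$ is covered by~\ref{spread-a}. Otherwise, apply~\eqref{eq:in-edge} to $U_0$ and then, given $B$ and $v_1, \dotsc, v_k$, apply~\eqref{eq:in-petal} to all the other nonempty parts.
\end{proof}

\subsection{Rainbow stars and constellations}

The next lemma is the only place where \ref{A5} is used.

\begin{lemma}
  \label{lem:constellations}
  For each $\beta > 0$, there is a $c > 0$ such that the following holds for large $N$. If a partial colouring $\chi$ has at least $\beta N D^{r-1}$ rainbow stars, then the probability that some proper colouring of $W$ agrees with $\chi$ on $W \cap \dom\chi$ is at most $\exp(-cqN)$.
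\end{lemma}

\begin{proof}
  A constellation has $k \coloneqq s(r-1)$ petals and $\ell \coloneqq s + k(s-1)$ vertices. Let $Q_1, \dotsc, Q_M$ be the vertex sets of the rainbow constellations, one for each constellation. By~\ref{A5}, we have $M = \Omega(e(\cH)D^k)$. If $W$ contains an $i$-rainbow constellation, then a proper colouring of $W$ that agrees with $\chi$ has to give colour $i$ to every vertex of the base, which is impossible. So it suffices to bound the probability that $W$ contains no $Q_j$.

  Grow a random $k$-flower on a uniformly random edge $B$. This experiment has $e(\cH)(sD)^k = O(M)$ equally likely outcomes $(B, v_1, T_1, \dotsc, v_k, T_k)$, and every constellation is described by an outcome of its own. By Lemma~\ref{lem:spread}\ref{spread-b}, each nonempty set $U$ with $|U| \le \ell$ therefore lies in $Q_j$ for $O(Mq^{|U|-1}/N)$ indices $j$. Consequently,
  \[
    \bar\Delta \le \sum_{i=1}^M \; \sum_{\emptyset \neq U \subseteq Q_i} O\left(\frac{Mq^{|U|-1}}{N}\right) \cdot q^{2\ell-|U|} = O\left(\frac{(Mq^\ell)^2}{qN}\right),
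  \]
  and the lemma follows from Theorem~\ref{thm:Janson}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sprinkle}}

Fix $k$, $\beta$, and $X$ as in the lemma and let $m \coloneqq k(s-1)$. All estimates below are uniform in $X$. We identify a partial colouring with its graph, a subset of $V \times [r]$.

Let $F$ be distributed as $\bF_k$ conditioned on being active for $X$. Given $F$, let $\omega$ be chosen uniformly among the colourings of $Y(F)$ that do not force $F$. Such colourings exist: the petals are disjoint and have $s-1 \ge 2$ vertices each, so we can make all of them non-monochromatic. Let $\cG$ be the $m$-uniform hypergraph on $V \times [r]$ whose edges are the possible values of $\omega$.

If $\psi$ is a proper colouring of $X \cup W$, then $\psi|_W$ is independent in $\cG$. Indeed, an edge of $\cG$ inside $\psi|_W$ would come from an active flower $F$ with $Y(F) \subseteq W$, and the restriction of $\psi$ to $X \cup Y(F)$ would be a proper colouring that does not force $F$.

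A nonempty set $U \subseteq V \times [r]$ can lie in $\omega$ only if it is a partial colouring. In that case, Lemma~\ref{lem:spread}\ref{spread-a} gives
\begin{equation}
  \label{eq:omega-spread}
  \Pr(U \subseteq \omega) \le \beta^{-1} \cdot \Pr\big(\dom U \subseteq Y(\bF_k)\big) = O\big(\tau^{|U|-1}/N\big),
\end{equation}
where $\tau = o(q)$. Apply Theorem~\ref{thm:containers} with $\eps \coloneqq r^{-m}/4$, and put $C_S \coloneqq S \cup f(S)$ and $t \coloneqq \Lambda\tau rN = o(qN)$. If $|S| \le t$, then, by~\eqref{eq:omega-spread}, the probability that $\omega$ meets $S$ is $O(t/N) = o(1)$, and so
\begin{equation}
  \label{eq:container-sparse}
  \Pr(\omega \subseteq C_S) \le r^{-m}/2.
\end{equation}
Let $\cE_S$ be the event that $W$ has a proper colouring contained in $C_S$.

\begin{claim}
  \label{claim:one-container}
  There is a constant $c \in (0,1)$ such that $\Pr(\cE_S) \le \exp(-2cqN)$ whenever $|S| \le t$.
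\end{claim}

\begin{proof}
  Regard $C_S$ as an assignment of lists of colours to $V$. Let $V_0$ be the set of vertices whose list is empty, and let $\chi$ be the partial colouring given by the lists of size one.

  Suppose that $Y(F)$ misses $V_0$ and $\chi$ does not force $F$. Each petal of $F$ that is not monochromatic under $\chi$ has a non-monochromatic colouring from the lists, because it has at least two vertices. Since the petals are disjoint, we obtain a colouring of $Y(F)$ that lies in $C_S$ and does not force $F$. Given such an $F$, we thus have $\omega \subseteq C_S$ with probability at least $r^{-m}$. By~\eqref{eq:container-sparse}, these flowers account for at most half of the distribution of $F$. Undoing the conditioning,
  \begin{equation}
    \label{eq:dichotomy}
    \Pr\big(Y(\bF_k) \cap V_0 \neq \emptyset\big) + \Pr(\chi \text{ forces } \bF_k) \ge \beta/2.
  \end{equation}

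  The first term is $O(|V_0|/N)$, by Lemma~\ref{lem:spread}\ref{spread-a}. To bound the second, consider a fixed star. Its centre lies in the core of $\bF_k$ with probability at most $K/N$. Given the core, its $r-1$ petals all occur in $\bF_k$ with probability at most $(k/D)^{r-1}$, by~\eqref{eq:petal-law}. It now follows from~\eqref{eq:dichotomy} that either $|V_0| = \Omega(N)$ or $\chi$ has $\Omega(ND^{r-1})$ rainbow stars.

  In the first case, $\Pr(\cE_S) \le \Pr(W \cap V_0 = \emptyset) \le \exp(-q|V_0|)$. In the second, Lemma~\ref{lem:constellations} gives the required bound, since a colouring of $W$ contained in $C_S$ agrees with $\chi$ on $W \cap \dom\chi$.
\end{proof}

If $X \cup W$ has a proper colouring $\psi$, then $S \subseteq \psi|_W \subseteq C_S$ for some $S$ with $|S| \le t$. This $S$ is a partial colouring, $\dom S \subseteq W$, and $\cE_S$ holds. The event $\dom S \subseteq W$ is increasing and $\cE_S$ is decreasing, so Harris's inequality and Claim~\ref{claim:one-container} yield
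\[
  \Pr(X \cup W \text{ is colourable}) \le \exp(-2cqN) \cdot \sum_{j \le t} \binom{N}{j} (rq)^j.
\]
Finally, with $\lambda \coloneqq c/(2r) < 1$,
\[
  \sum_{j \le t} \binom{N}{j} (rq)^j \le \lambda^{-t} (1+\lambda rq)^N \le \exp\big(t\log(1/\lambda) + cqN/2\big) \le \exp(cqN),
\]
because $t = o(qN)$. This proves Lemma~\ref{lem:sprinkle} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
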